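# THE PERCOLATION WEB IN THREE AND MORE DIMENSIONS: EXISTENCE WITHOUT THE TYPE I HYPOTHESIS, AND NON-UNIQUENESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman described the continuum limit of percolation as a random web of paths with three properties: independence on disjoint regions, Euclidean invariance, and spanning probabilities different from 0 and 1. His existence theorem is conditional on Type I critical behavior, and he asked whether the three properties single out a one-parameter family. We construct such webs unconditionally in every dimension $d\ge3$, including $d>6$, and answer the uniqueness question negatively in all these dimensions. For any $k$ cubes of different sizes, the attainable vectors of spanning probabilities fill an open subset of $(0,1)^k$. The webs are positively associated, are almost sure limits of finite-range continuum percolation models, and have Lipschitz connecting paths. They are not dilatation invariant.

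**AMS subject classifications.** 82B43, 60K35, 60D05.

## 1. Introduction

A medium that conducts through a random network of small elements can be observed at a resolution where the elements themselves are lost. What remains is the collection of routes available to a current. Aizenman [1] proposed to treat this collection, the *percolation web*, as the continuum limit of the model, and to pose existence and uniqueness questions for it directly.

Three properties are natural. Disjoint regions should be independent, the law should be Euclidean invariant, and a rectangular sample should be spanned with a probability strictly between 0 and 1. Theorem 3 of [1] announces a one-parameter family of such measures in each dimension where the critical behavior is of *Type I*. This means that the probability of crossing a shell of some fixed aspect ratio stays away from 1 as the microscopic scale vanishes. The first uniqueness question raised there is whether the three properties allow any other measures.

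Much of this program has since been carried out in the plane. Aizenman and Burchard [3] supplied the compactness theory. Smirnov [4] and Camia and Newman [5] identified the critical limit on the triangular lattice, and Schramm and Smirnov [6] showed that it is a noise. Garban, Pete and Schramm [7] constructed the near-critical family, and recent preprints [8] treat crossings in the Voronoi model.

Less is available above two dimensions. Building on Feng [9], a preprint of Guo, Li and Zeng [10] obtains the Type I bound for bond percolation on $\mathbb Z^3$. It concerns a lattice model and does not address rotation invariance. For $d>6$, under the usual hypothesis on the two-point function, the standard critical models have spanning probabilities tending to 1 [2], and individual clusters have super-Brownian limits [11]. We know of no earlier unconditional construction of a web with all three properties in any dimension $d\ge3$, and of no answer to the uniqueness question.

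Our purpose is to settle both points for $d\ge3$. We start from a droplet model and repeatedly halve its range. At each step the bonds are handed over to a new, very dense Poisson process of mediators. Most mediators connect nothing, and those that do reproduce the previous graph. The range tends to zero while the large-scale connections persist.

Repeated series-parallel replacement of bonds is familiar from hierarchical lattices [12], and the use of a mediator to shorten an interaction from the subdivision gadgets of [13]. Here the replacement is performed by a stationary local rule which does not know where the bonds are. Our notion of convergence follows [3].

## 2. Formulation; the web and its consistency conditions

A *path* is an element of $\mathcal C=C([0,1],\mathbb R^d)$, with the uniform metric. For $W\subset\mathcal C$, let $W_A$ be the set of paths of $W$ with range in $A$. We write $B_K$ for the open ball of radius $K$ about the origin.

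A time $s$ is *non-terminal* for $f$ if there are $s_1<s<s_2$ such that $f([s_1,s])$ and $f([s,s_2])$ each contain more than one point and have only $f(s)$ in common. Every interior time of an injective path is non-terminal. The definition prevents an endpoint from being disguised as an interior point by backtracking.

Following [1], let $\Omega$ be the collection of sets $W\subset\mathcal C$ satisfying three conditions.

- **C1 (Closure).** $W$ is closed.
- **C2 (Reparametrization).** If $f\in W$ and $\tau:[0,1]\to[0,1]$ is continuous, then $f\circ\tau\in W$.
- **C3 (Splicing).** If $f,g\in W$ and $f(s)=g(t)$, with $s$ and $t$ non-terminal for the respective paths, then $W$ contains the path which follows $f$ up to time $s$ and $g$ from time $t$ on.

The other splicings follow by reversing paths. The $\sigma$-algebra is generated by the events $\{W\cap F\ne\emptyset\}$, with $F\subset\mathcal C$ Borel.

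A rectangular box with a distinguished pair of opposite faces is *spanned* if a path of $W$ joins these faces within the box. Let $R_s$ be the probability that $[-s,s]^d$ is spanned in the first coordinate direction.

## 3. The web: existence and non-uniqueness

**Theorem 1.** *In every dimension $d\ge3$ there are probability measures on $\Omega$ with the following properties.*

1. *(Independence) For pairwise disjoint closed sets $A_1,\dots,A_k$, the restrictions $W_{A_1},\dots,W_{A_k}$ are independent.*
2. *(Euclidean invariance) The law is invariant under all isometries of $\mathbb R^d$.*
3. *(Regularity) Every nondegenerate rectangular box is spanned with probability strictly between 0 and 1.*
4. *(Association) Increasing events are positively correlated.*
5. *(Lipschitz paths) Almost surely, for each $K$ there is $\kappa<\infty$ such that the range of any $f\in W_{B_K}$ contains a $\kappa$-Lipschitz path of $W$ with the same endpoints. Injective paths in $W_{B_K}$ have length at most $\kappa$.*
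6. *(Convergence) $W$ is the almost sure limit, locally in the Hausdorff metric, of the webs of Euclidean-invariant Poisson percolation models whose ranges tend to zero.*

*Moreover, take any droplet model of connection range $\ell$ and positive density, and any $L>\ell$ and $\varepsilon>0$. Such a web can be coupled to the model so that, with probability at least $1-\varepsilon$, every path in $B_{L-\ell}$ of either one lies within $2\ell$ of the set of paths of the other (constant paths included).*

Let $\mathcal M_d$ be the class of measures with properties 1–6.

**Theorem 2.** *Let $d\ge3$, $0<s_1<\dots<s_k$, and $r\in(0,1)$. The set of vectors $(R_{s_1},\dots,R_{s_k})$ attained in $\mathcal M_d$ contains an open subset of $(0,1)^k$ which meets the hyperplane $\{R_{s_k}=r\}$.*

**Corollary 3.** *For $d\ge3$ and each $r\in(0,1)$, the class $\mathcal M_d$ contains a continuum of mutually singular measures with $R_1=r$. No finite list of cube-spanning probabilities determines the measure.*

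**Remarks.**

1) Properties 1–3 are those of [1, Theorem 3]. Theorem 1 removes the Type I hypothesis and gives convergence without passing to subsequences. Theorem 2 shows that uniqueness fails even if properties 4–6 are added as assumptions.

2) In [1] the paths are required to be Hölder continuous. One may intersect $W$ with that class, reading C1 as relative closure and taking $\tau$ Lipschitz in C2. By property 5 this changes no spanning event.

3) By the last assertion of Theorem 1, every scaling limit of droplet models in the local Hausdorff sense, critical or near-critical, is a limit of members of $\mathcal M_d$. The measures constructed here are nevertheless different from the critical Type I limits; see Section 8.

## 4. The microscopic view; a sequence of models

### 4.1. Colored droplets

Fix a finite set $I$ of colors, a symmetric matrix of ranges $\ell_{ij}\ge0$, and densities $0\le\rho_i\le\bar\rho_i$. Assume $\rho_i\ell_{ii}>0$ for some $i$, and put $\ell=\max\ell_{ij}$.

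Let $X_0=\mathbb R^d\times I$, and let $\Pi_0$ be a Poisson process with density $\rho_i$ in color $i$. Its points are called *hubs*. The set of potential edges is
$$E_0=\{((x,i),(y,j)):|x-y|<\ell_{ij}\}.$$
With one color this is the droplet model.

### 4.2. Halving the range

At step $n$ we shall have a space $X_n$ which is a finite disjoint union of *sheets*, each a copy of some $(\mathbb R^d)^p$. The distance $D$ between two points of a sheet is the largest Euclidean distance between corresponding components. Between different sheets it is infinite. Products of such spaces are of the same form.

We shall also have a 1-Lipschitz *position* map $\pi:X_n\to\mathbb R^d$ and a symmetric open set $E_n\subset X_n\times X_n$. For $n=0$, the map $\pi$ forgets the color.

Call $e\in E_n$ *$\delta$-deep* if the closed $D$-ball of radius $\delta$ about $e$ lies in $E_n$. This is an open condition on $e$. Given parameters $\delta_{n+1},M_{n+1}>0$, set
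$$X_{n+1}=X_n\sqcup(X_n\times X_n),\qquad \pi(a,b)=\tfrac12(\pi a+\pi b).$$
Let $Y_{n+1}$ be the set of $\delta_{n+1}$-deep elements of $E_n$, regarded as a subset of the new part of $X_{n+1}$.

The *points of level $n+1$* form a Poisson process $\Pi_{n+1}$ on $Y_{n+1}$, independent of the earlier levels. On each sheet its intensity is a multiple of Lebesgue measure, normalized so that a $D$-ball of radius $\delta_{n+1}/2$ contained in $Y_{n+1}$ has mass $M_{n+1}$.

The new set $E_{n+1}$ consists of the pairs $(z,x)$ and $(x,z)$ for which
$$z=(a,b)\in Y_{n+1},\qquad x\in X_n,\qquad \min\{D(x,a),D(x,b)\}<\delta_{n+1}.\tag{1}$$
Thus a mediator sits in the middle of a potential edge and attaches to any vertex it finds close to either end. The old edges are discarded.

Let $\Pi=\bigcup_n\Pi_n$. The graph $G_n$ has as vertices the points of levels $0,\dots,n$, and as edges the pairs of distinct vertices that lie in $E_n$. Edges are drawn as straight segments between positions. Their lengths are at most $r_n$, where
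$$r_0=\ell,\qquad r_{n+1}=\tfrac12r_n+\delta_{n+1}.$$

We always take $\delta_{n+1}\le\delta_n/10$, so that $r_n=O(2^{-n})$. Summing the recursion gives
$$\Delta_m:=\sum_{n>m}\delta_n<2\delta_{m+1},\qquad \eta_m:=\sum_{n>m}r_n=r_m+2\Delta_m.\tag{2}$$

Isometries of $\mathbb R^d$ act on all components simultaneously. They commute with $\pi$ and preserve $D$, the sets $E_n$, and the intensities.

Every endpoint of an element of $E_n$ lies in $X_0$ or in some $Y_j$ with $j\le n$, by (1) and the definition of depth. By induction, the components of a point of $Y_n$ therefore lie within a bounded distance of its position. Hence the positions at each level form a homogeneous Poisson process of finite density.

Since $d\ge3$, almost surely no four positions are coplanar. Consequently the drawing of each $G_n$ is an embedding: **distinct edges meet only at common endpoints.** This is the only use of the dimension, and we work on this event from now on.

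Call $e\in E_n$ *firm* if it is $2\delta_{n+1}$-deep. A *central midpoint* of $e$ is a point $z\in Y_{n+1}$ with $D(z,e)<\delta_{n+1}/2$.

**Lemma 4.** *Let $e=(x,y)\in E_n$ be firm. Then $\Pi_{n+1}$ contains a central midpoint of $e$ with probability $1-e^{-M_{n+1}}$. For any central midpoint $z$, the pairs $(x,z)$ and $(z,y)$ are firm elements of $E_{n+1}$.*

**Proof.** Write $\delta=\delta_{n+1}$. Every point within $\delta$ of $e$ is $\delta$-deep, which gives the first assertion.

Let $(x',z')$ be within $2\delta_{n+2}\le\delta/5$ of $(x,z)$, with $z'=(a',b')$. Then $D(z',e)<7\delta/10$, so $z'\in Y_{n+1}$. Also $D(x',a')<9\delta/10$. Hence $(x',z')\in E_{n+1}$. The pair $(z,y)$ is treated in the same way. ∎

### 4.3. Choice of the parameters

For $K>0$, let $\Pi^K$ be obtained by retaining the points of level $n$ whose positions lie in $B_{K+\delta_1+\dots+\delta_n}$. It has finitely many points at each level.

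Let $\omega\subset\Pi$ have finitely many points at each level, and write $G_n(\omega)$ for its graphs. We say that *stage $n$ is good* for $\omega$ if:

- **(a)** distinct vertices of $G_n(\omega)$ have positions more than $2\delta_{n+1}$ apart;
- **(b)** edges of $G_n(\omega)$ without a common endpoint are more than $6\delta_{n+1}$ apart;
- **(c)** every edge of $G_n(\omega)$, in either order, has a central midpoint in $\omega$.

Goodness of stage $n$ survives the deletion of points of levels at most $n$. It also passes from $\Pi^K$ to $\Pi^{K'}$ for $K'<K$. Indeed, by convexity of balls, the central midpoints of a retained edge are retained.

**Lemma 5.** *Given $L>0$, $\varepsilon\in(0,1/4)$ and any upper bound for $\delta_1$, the parameters can be chosen so that $e^{-M_n}\le\varepsilon4^{-n}$ for $n\ge1$ and, for all densities $\rho\le\bar\rho$ and all $n\ge0$,*
$$Prob(\text{stage } n \text{ is good for }\Pi^{L+n})\ge1-\varepsilon2^{-n-1}.\tag{3}$$

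**Proof.** Lower densities are obtained by deleting hubs, so it suffices to treat $\rho=\bar\rho$.

Suppose the parameters with indices at most $n$ have been chosen. They determine the law of the finite graph $G_n(\Pi^{L+n})$. Almost surely its positions are distinct and its non-adjacent edges are disjoint. Since $E_n$ is open, all its edges have positive depth.

We can therefore choose $\delta_{n+1}$ so small that, with probability at least $1-\varepsilon2^{-n-2}$, conditions (a) and (b) hold and all edges are firm. By Lemma 4, we can then choose $M_{n+1}$ so large that the additional probability of a failure of (c) is at most $\varepsilon2^{-n-2}$. ∎

We fix such parameters, taking $\delta_1$ small enough that $2\Delta_0\le\ell$ and $8\delta_1<\ell_{ii}$ for a color $i$ with $\rho_i\ell_{ii}>0$. Two consequences of (3) will be used.

- With probability at least $1-\varepsilon$, all stages are good for $\Pi^L$.
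- Almost surely, for every $K$, all but finitely many stages are good for $\Pi^K$, by the Borel–Cantelli lemma.

## 5. The continuum limit

### 5.1. Definition, independence and invariance

Let $W_n(\omega)$ consist of the constant paths and the continuous paths in the union of the edges of $G_n(\omega)$. Define
$$W(\omega)=\{f\in\mathcal C:\operatorname{dist}(f,W_n(\omega))\to0\},\qquad W=W(\Pi).\tag{4}$$
This set is closed, because the distance functions are 1-Lipschitz. It inherits C2 from the $W_n$. It is increasing in $\omega$ and commutes with isometries, which gives property 2.

The set of pairs $(\omega,f)$ satisfying (4) is Borel. Thus the events $\{W\cap F\neq\emptyset\}$ are analytic, and measurable once the probability space is completed. The same applies to every restriction of $\Pi$.

The definition is local:

> If $f$ has range in an open set $U$, then whether $f\in W(\omega)$ depends only on the points of $\omega$ with positions in $U$.

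Indeed, the range of $f$ is at a positive distance from the complement of $U$. For large $n$, all edges of $G_n$ that come close to $f$ have both endpoints in $U$, and the presence of an edge depends only on its two endpoints.

Disjoint closed sets have disjoint open neighborhoods, and the restrictions of $\Pi$ to these are independent. This proves property 1. It also shows that $W$ and $W(\Pi^K)$ have the same paths in $B_K$.

Property 4 follows from the Harris–FKG inequality for Poisson processes, which says that increasing events are positively correlated [14, Theorem 20.4]. To apply it in the completed $\sigma$-algebra, approximate an increasing event from inside by upward closures of compact sets of configurations.

### 5.2. Convergence

Write $d_H$ for the Hausdorff distance between subsets of $\mathcal C$.

**Lemma 6.** *If stage $n$ is good for $\omega$, then $G_{n+1}(\omega)$ is obtained from $G_n(\omega)$ by three operations:*

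- *each edge is replaced by one or more parallel two-step paths, whose middle vertices lie within $\delta_{n+1}$ of its midpoint;*
- *pendant edges are attached to old vertices;*
- *isolated vertices are added.*

*If all stages $n\ge m$ are good, then*
$$d_H(W_m(\omega),W(\omega))\le\eta_m.\tag{5}$$

**Proof.** Let $z=(a,b)$ be a point of level $n+1$. By (a), at most one old vertex is within $\delta_{n+1}$ of $a$, and the same holds for $b$. So $z$ has at most two neighbors.

Suppose it has two, $x$ near $a$ and $y$ near $b$. Then $D((x,y),z)<\delta_{n+1}$. Since $z$ is $\delta_{n+1}$-deep, $(x,y)$ is an edge of $G_n$, and $\pi z$ is within $\delta_{n+1}$ of its midpoint. By (c), every edge arises in this way. This proves the first assertion.

Choosing one replacement for each edge moves a path of $W_n$ into $W_{n+1}$ by at most $\delta_{n+1}$. Conversely, map each two-step path piecewise linearly onto the edge it replaces, and collapse each pendant edge to its old endpoint. This moves a path of $W_{n+1}$ into $W_n$ by at most $r_{n+1}$. Hence $d_H(W_n,W_{n+1})\le r_{n+1}$. Summation and the completeness of $\mathcal C$ give (5). ∎

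Applying (5) to the configurations $\Pi^K$ proves property 6. Applying it to $\Pi^L$ with $m=0$ proves the last assertion of Theorem 1, since $\eta_0\le2\ell$.

### 5.3. Stability under splicing

Let $f,g\in W$ meet at $x=f(s)=g(t)$, at non-terminal times. Choose $K$ so that both paths lie in $B_K$, and work with $\Pi^K$.

The definition of non-terminal times provides four pieces: $f([s_1,s])$, $f([s,s_2])$, and two corresponding pieces of $g$. Take $m$ so large that all stages $n\ge m$ are good and all four pieces have diameter greater than $2\eta_m$.

For an edge $e$ of $G_m$, define its *cable* $C_n(e)\subset G_n$ recursively. Put $C_m(e)=e$, and let $C_{n+1}(e)$ be the union of all two-step paths replacing edges of $C_n(e)$. A cable is connected, contains the endpoints of $e$, and lies within $\Delta_m$ of $e$.

The connected subgraphs formed by the remaining edges of $G_n$ will be called *bushes*. We claim that:

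> Each bush contains at most one cable vertex and has diameter at most $2\eta_m$.

By Lemma 6, a bush begins as a star of pendant edges at a single vertex. It then evolves by replacement of its edges and by attachment of further pendant edges. These operations never join two bushes, and new cable vertices belong to no bush when they are created. This gives the first part of the claim. At step $n$, each new edge of a bush has an endpoint already in it and has length at most $r_n$. So the bush stays within $\eta_m$ of the center of its initial star.

Choose $f_n\in W_n$ with $f_n\to f$. For large $n$, both $f_n([s_1,s])$ and $f_n([s,s_2])$ have diameter greater than $2\eta_m$. If $f_n(s)$ lies on a cable, put $u_n=f_n(s)$. Otherwise $f_n(s)$ lies in a bush. Both pieces must leave that bush, so both visit its unique cable vertex, which we call $u_n$.

Every limit point of $(u_n)$ belongs to $f([s_1,s])\cap f([s,s_2])=\{x\}$. Hence $u_n\to x$. In either case, $u_n$ is joined to $f_n(s)$ in $G_n$ by a path of diameter at most $2\eta_m$. Define $g_n$ and $v_n$ in the same way for $g$.

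Let $u_n\in C_n(e_n)$ and $v_n\in C_n(e_n')$. For large $n$,
$$\operatorname{dist}(e_n,e_n')\le2\Delta_m+|u_n-v_n|<6\delta_{m+1}.$$
By (b), the edges $e_n$ and $e_n'$ have a common endpoint. The union of their cables is therefore connected, and its diameter is at most $2r_m+2\Delta_m\le2\eta_m$. It follows that $f_n(s)$ and $g_n(t)$ are joined in $G_n$ by a path of diameter at most $6\eta_m$.

Let $h$ be the spliced path, parametrized with a pause at $x$. Inserting the joining path during the pause gives
$$\limsup_n\operatorname{dist}(h,W_n)\le6\eta_m.$$
Since $m$ can be arbitrarily large, $h\in W$. By C1 and C2 the pause can be removed. This proves C3, so $W\in\Omega$ almost surely.

### 5.4. Lipschitz continuity of the connecting paths

We again work with $\Pi^K$. Let $k_n$ and $\lambda_n$ be the maximal number of edges and the maximal length of a self-avoiding graph path in $G_n$.

Suppose stage $n$ is good. A self-avoiding path in $G_{n+1}$ alternates between old and new vertices. After at most two end edges are dropped, it is a two-step replacement of a self-avoiding path in $G_n$. Hence
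$$k_{n+1}\le2k_n+2,\qquad\lambda_{n+1}\le\lambda_n+2\delta_{n+1}k_n+2r_{n+1}.$$
Thus $k_n=O(2^n)$. Since $\delta_n=O(10^{-n})$, the number $\kappa=\sup_n(\lambda_n+2r_n)$ is finite.

Let $f\in W_{B_K}$ have distinct endpoints, the other case being trivial. Choose $f_n\in W_n$ converging to $f$. The range of $f_n$ contains an arc with the same endpoints. This arc is a self-avoiding graph path with at most two partial edges added, so its length is at most $\kappa$.

Parametrize these arcs at constant speed. By the Arzelà–Ascoli theorem, a subsequence converges to a $\kappa$-Lipschitz path. The limit has the endpoints of $f$ and lies in its range. By (5) and C1, it belongs to $W$. If $f$ is injective, the limit covers the whole arc traced by $f$, which then has length at most $\kappa$. This proves property 5.

## 6. The spanning probabilities

**Lemma 7.** *Let $x_0,\dots,x_N\in X_m$ be chosen as functions of the levels $0,\dots,m$. Suppose that consecutive pairs are firm elements of $E_m$ and that $x_1,\dots,x_{N-1}$ are vertices of $G_m$. Then, conditionally on these levels, with probability at least $1-N\varepsilon4^{-m}$ the web contains a path from $\pi x_0$ to $\pi x_N$ within $\Delta_m$ of the polygon through the $\pi x_i$.*

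The two endpoints need not be Poisson points.

**Proof.** Between each pair of consecutive points insert a central midpoint from $\Pi_{m+1}$, say the nearest one. By Lemma 4 the new consecutive pairs are firm, so the procedure can be repeated. The probability that it ever fails is at most
$$\sum_{j\ge1}N2^{j-1}e^{-M_{m+j}}\le N\varepsilon4^{-m}.$$
Step $j$ moves the polygon by less than $\delta_{m+j}$, so the polygons converge uniformly. Apart from its first and last edges, whose lengths tend to zero, the $j$-th polygon lies in $G_{m+j}$. The limit therefore belongs to $W$. ∎

**Spanning has positive probability.** Let $Q$ be a box whose half-widths are all at least $w>0$. Take the color $i$ used in Section 4.3. Along the axis of $Q$, place points $x_0,\dots,x_N$ of color $i$ at spacing $\ell_{ii}/2$, extending at least $w$ beyond both distinguished faces. Consecutive pairs are firm, since $8\delta_1<\ell_{ii}$.

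Between consecutive points $x,y$ insert the exact midpoint $z=(x,y)$, and do this $m$ times. By Lemma 4, the result is a chain of $N2^m$ firm pairs with positions on the axis. Choose $m$ so that $\Delta_m<w/3$ and $N2^m\varepsilon4^{-m}<1$.

All points of the chain lie in the support of the intensity, and firmness is an open condition. With positive probability, therefore, $G_m$ contains a chain of firm pairs whose positions are within $w/3$ of these. By Lemma 7, with positive conditional probability the web contains a path which stays within $2w/3$ of the axis and passes beyond both faces. A subpath spans $Q$.

**Spanning is not certain.** We prove more:
$$Prob(\text{all paths of }W_{B_K}\text{ have diameter at most }t)>0\qquad(K,t>0).\tag{6}$$

Choose $m\ge K-L$ with $2\eta_m\le t$. Let $\omega$ consist of the points of $\Pi^K$ of levels greater than $m$. By (3) and stability under deletion, with positive probability all stages $n\ge m$ are good for $\omega$. In that case $W_m(\omega)$ contains only constant paths, so by (5) all paths of $W(\omega)$ have diameter at most $2\eta_m$.

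This event is independent of the levels $0,\dots,m$. With positive probability $\Pi^K$ has no points at those levels, and then $\Pi^K=\omega$. This proves (6), and completes the proof of Theorem 1. ∎

## 7. Relation with the renormalization group

In the picture proposed in [1, Section 8], the pairs $(R_1,R_2)$ lie on a single curve, the graph of the renormalization map along its expanding direction. Theorem 2 shows that no such relation follows from properties 1–6. To prove it we superpose independent systems, each controlling one scale.

**Proof of Theorem 2.** Put $Q_i=[-s_i,s_i]^d$ and $s_{k+1}=\infty$. Choose $L$ with $Q_k\subset B_L$, and let $v$ be the volume of $B_L$. Choose $\ell_1,\dots,\ell_k$ and $b>0$ such that
$$s_j+3b<\ell_j<\min\{2s_j,s_{j+1}\},\qquad2b<s_1.$$

We use the colors $0,1,1^*,\dots,k,k^*$. The only nonzero ranges are $\ell_{00}=\ell_0:=s_1$ and $\ell_{jj^*}=\ell_{j^*j}=\ell_j$. The densities are
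$$\rho_0=\varepsilon/v,\qquad\rho_{j^*}=0,\qquad\rho_j\in[0,\bar\rho_j].$$
The numbers $\bar\rho_j$ and $\varepsilon$ are fixed below. After that, we take $\delta_1$ so small that
$$4\delta_1<b,\qquad\ell_0+4\Delta_0<2s_1,\qquad\ell_j+4\Delta_0<2s_j,\qquad\ell_j+2\Delta_0<s_{j+1}.$$
Color 0 ensures that Theorem 1 applies for every $(\rho_1,\dots,\rho_k)$.

*Splitting into blocks.* Each point and each edge of the construction involves only one of the blocks $\{0\},\{1,1^*\},\dots,\{k,k^*\}$. The blocks are independent. Each is an instance of the construction with $r_0=\ell_j$, and it inherits the good stages.

The drawings of different blocks are disjoint, and the webs of each block converge by Lemma 6. Thus $W$ is the union of independent webs $W^{(0)},\dots,W^{(k)}$, and
$$\Phi_i:=-\log(1-R_{s_i})=\sum_{j=0}^k\Phi_{ij}(\rho_j),\qquad\Phi_{ij}=-\log Prob(W^{(j)}\text{ does not span }Q_i).$$
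All terms are finite, by (6). Put $\varepsilon'=-\log(1-2\varepsilon)$. We need three estimates.

*(i) Continuity.* Raising the density from $\rho'$ to $\rho$ adds no hub in $B_L$ with probability $e^{-v(\rho-\rho')}$, independently of the existing configuration. By monotonicity and locality,
$$0\le\Phi_{ij}(\rho)-\Phi_{ij}(\rho')\le v(\rho-\rho').$$

*(ii) Upper bounds.* Suppose all stages are good for $\Pi^L$. For $j\ge1$, block $j$ has no edges in $G_0$, since $\rho_{j^*}=0$. By (2) and (5), its paths in $B_L$ have diameter at most $2\ell_j+4\Delta_0<2s_{j+1}$.

If a block $j\ge0$ has no hubs in $B_L$, then its part of $G_1(\Pi^L)$ has no edges either. The bound on diameters improves to $2\eta_1\le\ell_j+4\Delta_0$. Block 0 has no hubs in $B_L$ with probability at least $1-\varepsilon$. Consequently,
$$\Phi_{ij}\le\varepsilon'\quad(0\le j<i),\qquad\Phi_{ii}(0)\le\varepsilon'.$$

*(iii) Lower bound.* Suppose there is a hub $x$ of color $i$ in $B_b$. Let $x_\pm\in X_0$ have color $i^*$ and positions $\pi x\pm(s_i+2b)e_1$. The pairs $(x_-,x)$ and $(x,x_+)$ are firm. By Lemma 7, the block spans $Q_i$ with conditional probability at least $1-2\varepsilon$. Hence
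$$e^{-\Phi_{ii}(\bar\rho_i)}\le e^{-\bar\rho_i|B_b|}+2\varepsilon.$$

*Choice of constants.* Take $T>1$ with $1/T<-\log(1-r)<T$. Successively for $i=k,k-1,\dots,1$, put
$$H_i=T+v\sum_{j>i}\bar\rho_j,$$
and choose $\bar\rho_i$ so that $e^{-\bar\rho_i|B_b|}\le\frac12e^{-H_i}$. Then choose $\varepsilon$ so that $2\varepsilon\le\frac12e^{-H_i}$ for all $i$, and $(k+1)\varepsilon'\le1/T$. Finally apply Lemma 5. It gives one choice of parameters for the whole box of densities $\prod_j[0,\bar\rho_j]$.

Let $c_i=\sum_{j>i}\Phi_{ij}(0)$. Estimates (i)–(iii) give
$$\Phi_i\le c_i+H_i-T+1/T\quad\text{on }\{\rho_i=0\},\qquad\Phi_i\ge c_i+H_i\quad\text{on }\{\rho_i=\bar\rho_i\}.$$

The Poincaré–Miranda theorem [15] states the following. If the $i$-th component of a continuous map from a $k$-dimensional box to $\mathbb R^k$ is at most $a_i$ on the $i$-th lower face and at least $a_i'\ge a_i$ on the opposite face, then the image contains $\prod_i[a_i,a_i']$. The image of $(\Phi_1,\dots,\Phi_k)$ therefore contains
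$$\prod_{i=1}^k\,[\,c_i+H_i-T+1/T,\ c_i+H_i\,].$$
The last factor is $[1/T,T]$, which contains $-\log(1-r)$ in its interior. ∎

**Proof of Corollary 3.** Theorem 2 with sizes $1/2$ and $1$ gives a continuum of distinct measures with $R_1=r$. By properties 1 and 2, each is mixing under translations, hence ergodic. Distinct ergodic measures are mutually singular.

Given any finite list of sizes, apply Theorem 2 with one further size. The additional spanning probability can then be varied while those in the list stay fixed. ∎

## 8. Structure of the limit; some open problems

The webs constructed here differ from critical Type I limits in two visible ways.

First, a prescribed site lies on a non-constant path with positive probability. This follows from Lemma 7 with $m=0$ and $N=1$. In a Type I limit, the cluster of almost every site is trivial [1, Section 9].

It follows that none of these webs is dilatation invariant. If one were, then by (6) the disjoint shells $\{4^{-j}/2\le|x|\le4^{-j}\}$, $j\in\mathbb Z$, would all be crossed with the same probability, less than 1. By independence, the origin would almost surely lie on no non-constant path.

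Second, the injective paths are rectifiable. Aizenman and Burchard [3] showed that independence, together with a scale-invariant bound on crossing probabilities, forces every non-constant curve to have dimension greater than one. Property 5 shows that it is not enough for each crossing probability separately to be less than 1.

The following questions are not settled by this work.

**Uniform crossing bounds.** Does uniqueness hold if shell-crossing probabilities are required to stay away from 1 uniformly at small scales? This is the natural assumption that excludes our examples. Our results do not bear on universality among the usual bond, droplet and Voronoi models.

**Dilatation invariance.** Is there a dilatation-invariant web with properties 1–3 for $d>6$?

**The plane.** For $d=2$ the discarded mediators would produce edges that cross, and C3 would force them to be connected. The construction is then unavailable, and the uniqueness question remains open.

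**Rotations.** The further question in [1], whether rotation invariance of the cube-spanning probabilities implies rotation invariance of the measure, also remains open.
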